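\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Sharp duality for strong isoperimetric inequalities]{Sharp duality for strong isoperimetric inequalities on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh proved that the vertex isoperimetric constant $\jmath(G)$ of a proper planar graph with one end is positive exactly when that of the dual graph is. First, we determine all the pairs $(\jmath(G),\jmath(G^*))$ that occur. In particular $\jmath(G^*)\geq\jmath(G)/4$, and $\jmath(G^*)\geq \jmath(G)/3$ for normal graphs, with optimal constants. Second, we find the optimal constants for proper graphs with a given finite number of ends and for normal graphs with any number of ends. Finally, for graphs that are proper or have finitely many ends, we show that duality can fail only because of separators with one or two vertices.
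\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the passage of a strong isoperimetric inequality from an infinite planar graph to its dual. Under mild regularity assumptions the inequality is known to survive this passage. We find out exactly how much the constant can change, and what happens when the assumptions are removed.

Throughout, a \emph{planar graph} $G$ is the one-skeleton of a locally finite cell decomposition of a domain $\Omega\subsetneq\Sph$, and both $G$ and its dual $G^*$ are assumed to be simple. Thus vertex and face degrees are finite and at least $3$, but they need not be bounded. The \emph{ends} of $G$ are the components of $\Sph\setminus\Omega$. The setting of \cite{Oh} is that of one end, where $\Omega$ is homeomorphic to $\mathbb{R}^2$. As in \cite{Oh}, $G$ is \emph{proper} if its faces are closed disks, and \emph{normal} if in addition two distinct faces meet in at most a vertex or an edge. For a set $S$ of vertices, let $\partial_vS$ consist of the vertices of $S$ with a neighbor outside $S$, and put
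\[
\jmath(G)=\inf_S\frac{|\partial_vS|}{|S|}\in[0,1),
\]
where $S$ ranges over the finite nonempty sets of vertices.

The main theorem of Oh \cite[Theorem 1(b)]{Oh} says that $\jmath(G)>0$ if and only if $\jmath(G^*)>0$, for proper graphs with one end. Keeping track of the constants in its proof gives $1/\jmath(G^*)\leq10+20/\jmath(G)$. Oh and Seo \cite{OS} extended the equivalence to proper graphs with finitely many ends and to normal graphs with any number of ends. Sharp isoperimetric results are known under hypotheses on the degrees. H\"aggstr\"om, Jonasson and Lyons \cite{HJL} found an exact duality relation for the edge constants of regular graphs with regular duals, Oh \cite{Oh2} gave sharp bounds in terms of the extreme degrees, and Haslegrave and Panagiotis \cite{HP} computed the vertex constants of regular triangulations and quadrangulations. To our knowledge the optimal relation between $\jmath(G)$ and $\jmath(G^*)$ has not been found before.

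For $x>1$ define
\[
\Theta_3(x)=\sup_{k\geq3}\frac{2\fl{kx}-3}{k-1},\qquad
\Theta(x)=\max\bigl\{\Theta_3(x),\,2\fl{2x}-4\bigr\},
\]
where $k$ is an integer. Our main result is the following.

\begin{theorem}\label{T1}
Let $x,y\in(1,\infty)$.
\begin{enumerate}[(a)]
\item If $G$ is a proper planar graph with one end and $\jmath(G)=1/x$, then $\jmath(G^*)\geq1/\Theta(x)$. If $G$ is also normal, then $\jmath(G^*)\geq1/\Theta_3(x)$.
\item Conversely, if $y\leq\Theta(x)$ and $x\leq\Theta(y)$, there is a proper planar graph $G$ with one end such that $\jmath(G)=1/x$ and $\jmath(G^*)=1/y$. If $y\leq\Theta_3(x)$ and $x\leq\Theta_3(y)$, then $G$ can be chosen normal.
\end{enumerate}
\end{theorem}

Part (a) applies to $G^*$ as well, so the theorem lists all the pairs $(\jmath(G),\jmath(G^*))$ other than $(0,0)$. Since $\Theta(x)\geq\Theta_3(x)\geq2x$, both bounds in (a) are attained for every $x$. The optimal function is not continuous. Indeed,
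\begin{equation}\label{values}
\Theta(x)=\Theta_3(x)=2x\quad(x\leq3/2),\qquad \Theta(x)=2\fl{2x}-4\quad(x\geq7/2).
\end{equation}

\begin{corollary}\label{Cor}
A proper planar graph with one end satisfies $\jmath(G^*)\geq\jmath(G)/4$. If it is normal then $\jmath(G^*)\geq\jmath(G)/3$, and if $\jmath(G)\geq2/3$ then $\jmath(G^*)\geq\jmath(G)/2$. None of these constants can be improved.
\end{corollary}

Our second result is a sharp form of the theorem of Oh and Seo.

\begin{theorem}\label{T2}
Let $G$ be a proper planar graph.
\begin{enumerate}[(a)]
\item If $G$ has $e$ ends, $2\leq e<\infty$, then $\jmath(G^*)\geq\jmath(G)/(2e)$.
\item If $G$ is normal, with any number of ends, then $\jmath(G^*)\geq\jmath(G)/6$.
\end{enumerate}
The constant $2e$ is optimal for each $e$, and so is the constant $6$.
\end{theorem}

Our last result concerns the hypotheses themselves. For a set $X$ of vertices of a graph $\Gamma$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and put
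\[
\mu_k(\Gamma)=\sup\{|X|: X\text{ is finite and }|N(X)|\leq k\}.
\]
If $\jmath(\Gamma)>0$, then every $\mu_k(\Gamma)$ is finite. The example in \cite[Section 1]{Oh}, which shows that properness cannot simply be omitted, violates this condition for $k=1$. Obstructions of this trivial kind turn out to be the only ones.

\begin{theorem}\label{T3}
Let $G$ be a planar graph with $\jmath(G)>0$.
\begin{enumerate}[(a)]
\item If $G$ has finitely many ends, and is proper or not, then $\jmath(G^*)>0$ if and only if $\mu_1(G^*)<\infty$.
\item If $G$ is proper, with any number of ends, then $\jmath(G^*)>0$ if and only if $\mu_2(G^*)<\infty$.
\item If $G$ is not proper and has infinitely many ends, it can happen that $\mu_2(G^*)=0$ and yet $\jmath(G^*)=0$.
\end{enumerate}
\end{theorem}

We will see that $\mu_1(G^*)=0$ for proper graphs and $\mu_2(G^*)=0$ for normal graphs. So in our setting Theorem~\ref{T3} contains the duality theorems of \cite{Oh,OS}.

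Like the proof in \cite{Oh}, ours cuts a finite set into pieces and applies Euler's formula. The difference is that we cut along curves in the radial graph, which $G$ and $G^*$ have in common. Representing separators by such curves is a standard device in the study of width parameters of finite planar graphs and their duals \cite{ST,BMT,Maz}, and we borrow it from there.

\section{Planar graphs}\label{S2}
We write $V(G)$ and $F(G)=V(G^*)$ for the sets of vertices and faces of $G$. For a set $A$ of faces, $N(A)$ is always taken in $G^*$. It is convenient to replace $\jmath$ by
\[
\alpha(G)=\sup_X\frac{|X|}{|N(X)|}\in(0,\infty],
\]
where $X$ ranges over the finite nonempty sets of vertices. If $X=S\setminus\partial_vS$ then $N(X)\subset\partial_vS$, and if $S=X\cup N(X)$ then $\partial_vS\subset N(X)$. Hence
\begin{equation}\label{ja}
1/\jmath(G)=1+\alpha(G).
\end{equation}
For integers $k\geq2$ and $n\geq0$ put
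\[
\varphi_2(n)=2n-1,\qquad\varphi_k(n)=2n+k-2\quad(k\geq3),
\]
and for $a>0$ put
\begin{equation}\label{Phi}
\Phi(a)=\sup_{k\geq2}\frac{\varphi_k(\fl{ka})}{k-1},\qquad
\Phi_3(a)=\sup_{k\geq3}\frac{\varphi_k(\fl{ka})}{k-1}.
\end{equation}
Then $1+\Phi(a)=\Theta(1+a)$ and $1+\Phi_3(a)=\Theta_3(1+a)$. By \eqref{ja}, Theorem~\ref{T1} is thus a statement about $\alpha$, $\Phi$ and $\Phi_3$.

Represent each face by a point inside it, and join this point to every corner of the face. The resulting bipartite graph $R$ on $V(G)\cup F(G)$ is the \emph{radial graph}, and it is the same for $G$ and $G^*$. It cuts $\Omega$ into \emph{quadrangles}, one for each edge $uv$ of $G$. If $f$ and $g$ are the faces on the two sides of $uv$, this quadrangle has the four distinct corners $u,f,v,g$, and its diagonals are the edge $uv$ of $G$ and the edge $fg$ of $G^*$. The graph $G$ is proper if and only if $R$ is simple. It is normal if and only if, in addition, every $4$-cycle of $R$ bounds a quadrangle. In particular both properties are self-dual.

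We use Euler's formula in the following form. If $M$ is a finite nonempty graph in $\Sph$, connected or not, then
\begin{equation}\label{Euler}
|V(M)|-|E(M)|+\sum_D\chi(D)=2 .
\end{equation}
Here $D$ runs over the components of $\Sph\setminus M$, and the Euler characteristic $\chi(D)\leq1$ is $2$ minus the number of components of $\Sph\setminus D$.

The next lemma will be used to compute $\alpha$ in all our examples.

\begin{lemma}\label{private}
Let $a>0$, and let $I\subset V(G)$ be such that $|X|\leq a|N(X)|$ for all finite $X\subset I$. Suppose that each vertex $v\notin I$ has a set $Z_v$ of at least $1+1/a$ neighbors outside $I\cup N(I)$, and that the sets $Z_v$ are pairwise disjoint. Then $\alpha(G)\leq a$.
\end{lemma}
\begin{proof}
For finite $X$, the set $X\cup N(X)$ contains the disjoint sets $(X\cap I)\cup N(X\cap I)$ and $Z_v$, $v\in X\setminus I$. So it has at least $(1+1/a)|X|$ elements.
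\end{proof}

\section{Partitioning a finite set of faces}\label{S3}
Let $G$ be any planar graph, let $A$ be a finite nonempty set of faces, and put $B=N(A)$. The graph $G^*-B$ has finitely many components. Let $U$ be the set of faces in the infinite ones; then $A\cap U=\emptyset$. Call a quadrangle \emph{inner} if it has no corner in $U$. There are finitely many inner quadrangles, and the interior of their union contains the points of $A$. Let $D_1,\dots,D_r$ be those components of this interior which meet $A$, and let $M\subset R$ be the union of their boundaries.

Each edge of $M$ has some $D_i$ on one side and a quadrangle with a corner in $U$ on the other. Hence the components of $\Sph\setminus M$ are $D_1,\dots,D_r$ and some further regions $O_1,\dots,O_m$, and every edge of $M$ lies between a $D_i$ and an $O_j$. The boundary of each of these regions is a subgraph of $R$ with positive even degrees, so it contains a cycle and has an even number of edges. Let $2k_i$ be the number of edges of $\partial D_i$, and let $\chi_i=\chi(D_i)$. Let $n_i$ and $p_i$ be the numbers of points of $V(G)$ and of $F(G)$, respectively, in $D_i$. Clearly $|A|\leq\sum p_i$, and $r=1$ if $A$ is connected in $G^*$.

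\begin{lemma}\label{main}
With this notation the following hold.
\begin{enumerate}[(a)]
\item The set $V(G)\cap D_i$ has at most $k_i$ neighbors, so $n_i\leq\alpha(G)k_i$. The set $F(G)\cap D_i$ has at most $k_i$ neighbors, and they belong to $B$.
\item $p_i\leq2n_i+k_i-2\chi_i$.
\item $\sum_i(k_i-\chi_i)\leq|B|+m-2$.
\item The number $m$ is at most the number of ends. If $m=1$, then $\chi_i=1$ for all $i$.
\item If $G$ is proper, then $|B|\geq2$, $k_i\geq2$ and $m\leq\frac12\sum k_i$. If $G$ is normal, then $|B|\geq3$, $k_i\geq3$ and $m\leq\frac13\sum k_i$.
\item If $G$ is proper and $k_i=2$, then $p_i\leq2n_i-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A face $f$ on $M$ is a corner of an inner quadrangle, so $f\notin U$. It is also a corner of a quadrangle with a corner in $U$, so it is adjacent to $U$. Hence $f\in B$. Next, all the quadrangles around a point of $R$ in $D_i$ lie in $\overline{D_i}$, so the neighbors of the two sets lie on $\partial D_i$. This bipartite graph has $2k_i$ edges and minimum degree at least $2$, so it has at most $k_i$ points in each class.

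(b) Cutting along $\partial D_i$ gives a compact surface with interior $D_i$, made of $q$ quadrangles, say. Its boundary has $2k_i$ edges and $2k_i$ vertices, and $k_i$ of these vertices are copies of faces. In all it has $n_i+p_i+2k_i$ vertices and $2q+k_i$ edges, so
\begin{equation}\label{q}
q=n_i+p_i+k_i-\chi_i .
\end{equation}
Each quadrangle has two corners in $F(G)$. A face in $D_i$ accounts for at least three such corners, and each of the $k_i$ boundary copies for at least one. Thus $2q\geq3p_i+k_i$, and (b) follows from \eqref{q}.

(c) Let $k=\sum k_i$. The graph $M$ has $2k$ edges. As in (a), it has at most $k$ points in $V(G)$ and at most $|B|$ points in $F(G)$. Since $\chi(O_j)\leq1$, formula \eqref{Euler} gives $2\leq(k+|B|)-2k+\sum\chi_i+m$.

(d) Each $O_j$ contains the interior of a quadrangle with a corner $u\in U$. The component of $u$ in $G^*-B$ is drawn disjointly from the inner quadrangles, so it lies in $O_j$. Being infinite, it accumulates at a point of $\Sph\setminus\Omega$. As $M\subset\Omega$, the whole end containing that point lies in $O_j$. This proves the first claim. The second holds because every component of $\Sph\setminus D_i$ contains an edge of $\partial D_i$, and hence some $O_j$.

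(e) A cycle of $M$ has some $D_i$ on one side and some $O_j$ on the other. So it has points of $R$ strictly on both sides, and it cannot bound a quadrangle. Therefore cycles of $M$ have length at least $4$ if $G$ is proper, and at least $6$ if $G$ is normal. The claims follow, because the boundary of every region contains a cycle and the boundaries of the $O_j$ have $2\sum k_i$ edges in total.

(f) Here $\partial D_i$ is a $4$-cycle $u,g,v,g'$ with $g,g'\in B$, and $\chi_i=1$. Suppose that each of $g,g'$ is a corner of only one quadrangle in $D_i$. Both quadrangles have a diagonal joining $u$ to $v$, so they coincide because $G$ is simple. Then $D_i$ is a single quadrangle and misses $A$, a contradiction. Hence $2q\geq3p_i+3$, and \eqref{q} gives the claim.
\end{proof}

If $G$ is proper and has one end, the lemma gives $p_i\leq\varphi_{k_i}(n_i)$ and $\sum(k_i-1)\leq|B|-1$. So for every $b\geq0$,
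\begin{equation}\label{key}
|A|-b\bigl(|N(A)|-1\bigr)\leq\sum_{i=1}^r\bigl(\varphi_{k_i}(n_i)-b(k_i-1)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
Let $a=\alpha(G)$ and $b=\Phi(a)$. Since $n_i\leq\fl{k_ia}$, no term on the right of \eqref{key} is positive. Thus $\alpha(G^*)\leq\Phi(a)$. If $G$ is normal then every $k_i\geq3$, and we may take $b=\Phi_3(a)$.
\end{proof}

We also record the elementary properties of $\Theta$ used in the introduction. The $k$th term in the definition of $\Theta_3(x)$ is at most $2x+(2x-3)/(k-1)$ and tends to $2x$. Using also the term $k=3$, we get
\[
\max\{2x,\,3x-5/2\}\leq\Theta_3(x)\leq\max\{2x,\,3x-3/2\}.
\]
This gives the first half of \eqref{values}. For the second half let $t=\fl{2x}\geq7$. The term $k=3$ is at most $(3t-1)/2$, the later terms are at most $(4t+1)/3$, and both numbers are at most $2t-4$. Finally, $\Theta_3(x)/x<3$ and $\Theta(x)/x<4$, and these ratios tend to $3$ and $4$ as $x\to\infty$. So Corollary~\ref{Cor} follows from Theorem~\ref{T1}.

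\section{Proof of Theorem~\ref{T1}(b)}\label{S4}
We will insert chains of finite graphs into a rapidly expanding one. The chains will determine both isoperimetric constants.

A \emph{patch} of \emph{perimeter} $k\geq2$ is a finite simple $2$-connected plane graph $P$ with $k$ distinguished consecutive vertices $y_1,\dots,y_k$ on its outer cycle, called \emph{terminals}. The other vertices are \emph{inner}, and by a face of $P$ we mean a bounded face. The \emph{sides} of $P$ are the edges $y_1y_2,\dots,y_{k-1}y_k$ and the remaining path of the outer cycle, which is the \emph{last} side. We require that two faces share at most one edge and that no face has two edges on the last side. The patch is \emph{normal} if $k\geq3$ and each face meets each other face, and each side, in at most a vertex or an edge. It is \emph{$a$-sparse} if $|X|\leq a|N(X)|$ for every set $X$ of inner vertices.

\begin{lemma}\label{patch}
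Suppose that $k\geq3$ and $n\geq0$, or that $k=2$ and $n\geq2$. There is an $(n/k)$-sparse patch $P_{k,n}$ of perimeter $k$ with $n$ inner vertices and $\varphi_k(n)$ faces. It is normal if $k\geq3$.
\end{lemma}
\begin{proof}
Let $k\geq3$. We take a simple triangulation of the polygon $y_1\dots y_k$ with $n$ inner vertices. Any such triangulation is a normal patch with $2n+k-2$ faces. For $n=0$ any triangulation will do, and for $n=1$ we take the wheel.

For $n\geq2$, divide a circle of length $1$ into $k$ equal arcs labeled by the terminals, and also into $n$ equal arcs labeled by the inner vertices, with no common division point. Join the inner vertices in a cycle inside the polygon (in a single edge if $n=2$), and triangulate the inside of this cycle by chords. Then join an inner vertex to a terminal whenever their arcs meet. Since $1/k+1/n<1$, two arcs meet in at most one interval, so this is a simple triangulation. The arcs of a set $X$ of inner vertices have total length $|X|/n$ and are covered by the arcs of the terminals in $N(X)$. Hence $|N(X)|\geq k|X|/n$.

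For $k=2$, take $P_{3,n-1}$ and declare $y_3$ to be inner. There are $2n-1$ faces. The two edges of the last side lie on different faces, because $y_3$ has an inner neighbor. By $2$-connectedness, every nonempty set $X$ of inner vertices has $|N(X)|\geq2\geq2|X|/n$.
\end{proof}

A \emph{site} in a proper graph $G$ is a face $f$ together with a path $\pi=y_1\dots y_k$ on its boundary, such that $k<\deg f$ and every other face meets $\pi$ in at most a vertex or an edge of $\pi$. The last condition is automatic when $G$ is normal. To \emph{insert} a patch $P$ of perimeter $k$ at this site, draw $P$ inside $f$ with its first $k-1$ sides on $\pi$. What remains of $f$ keeps the name $f$.

\begin{lemma}\label{insert}
The result of an insertion is a proper planar graph. It is normal if $G$ and $P$ are normal.
\end{lemma}
\begin{proof}
All faces are still bounded by cycles. Nonconsecutive terminals are not adjacent in $G$, since an edge joining them would lie on a face other than $f$. So the new graph is simple. An old face $g\neq f$ meets $P$ in at most a terminal or one of the first $k-1$ sides, and the new $f$ meets $P$ in its last side. Hence two faces share at most one edge, and the new dual is simple.

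If $P$ is normal, the same observations show that a face of $P$ meets any other face in at most a vertex or an edge. The new intersection $f\cap g$ arises from the old one by deleting the interior of $\pi$. If $G$ is normal and $k\geq3$, it is again empty, a vertex or an edge.
\end{proof}

A \emph{layered graph} consists of concentric cycles $C_0,C_1,\dots$ tending to infinity, and noncrossing edges, called \emph{spokes}, from each $C_j$ to $C_{j+1}$. Every vertex of $C_j$ sends at least three spokes to $C_{j+1}$, and all these spokes have different outer endpoints. A face between $C_j$ and $C_{j+1}$ is bounded by two spokes, a \emph{base} on $C_j$, which is a vertex or an edge, and a \emph{roof} on $C_{j+1}$, which we require to have at least three edges. The roof of the central face is $C_0$. The numbers of spokes and the lengths of the roofs can be chosen freely, one layer after another.

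Two faces in the same layer meet in at most a spoke or a vertex, and two faces in consecutive layers meet in a roof intersected with a base. So a layered graph is a normal planar graph with one end. The \emph{children} of a vertex are the outer endpoints of its outgoing spokes. The \emph{children} of a face are the faces based on the edges of its roof. Each vertex or face has at most one parent. Vertices in the interior of a roof between two spokes, and faces whose base is a vertex, have none.

Now let $\mathcal P=(P_i)_{i\geq1}$ and $\mathcal P'=(P_i')_{i\geq1}$ be sequences of patches, and let $L$ be a positive integer. We build a layered graph $H$, with sites $(f_i,\pi_i)$ in $H$ and $(v_i,\pi_i')$ in $H^*$, as follows. Start with a face $f_1$ and a vertex $v_1$ that have parents.
\begin{itemize}
\item Given $f_i$, let $\pi_i$ be a path in the interior of its roof whose number of vertices is the perimeter of $P_i$. Let $f_{i+1}$ be the child of $f_i$ based on the first edge of $\pi_i$.
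\item Given $v_i$, let $\pi_i'$ be a path in $H^*$ of consecutive faces with base $v_i$, whose number is the perimeter of $P_i'$. Let $v_{i+1}$ be the child of $v_i$ on the spoke between the first two of them.
\end{itemize}
Call \emph{used} the elements $f_1$ and $v_1$, the children of $f_i$ based on edges of $\pi_i$, and the children of $v_i$ on spokes crossed by $\pi_i'$. We take the degrees so large that these choices are possible and every vertex and face has at least $L$ unused children.

Insert each $P_i$ at $(f_i,\pi_i)$, and each $P_i'$ at $(v_i,\pi_i')$ in the dual graph. Call the result $G(\mathcal P,\mathcal P')$. Among the old vertices and faces, inserting $P_i$ changes incidences only at $f_i$ and at the vertices of $\pi_i$, and dually for $P_i'$. The $f_i$ and $v_i$ have parents, while the members of the paths $\pi_i,\pi_i'$ do not, and these paths are pairwise disjoint. So each site is still a site when its turn comes. Each layer is changed only finitely often. By Lemma~\ref{insert} and its dual, $G(\mathcal P,\mathcal P')$ is therefore a proper planar graph with one end, and it is normal if all the patches are.

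Behind each side of $P_i$ lies an old face, which we call an \emph{outer face} of $P_i$. The outer face behind the first side of $P_i$ is the one behind the last side of $P_{i+1}$, and there are no other coincidences. Therefore the number
\[
\beta(\mathcal P)=\sup_A\frac{|A|}{|N(A)|},
\]
where $A$ ranges over the finite nonempty sets of faces of the patches $P_i$, depends only on $\mathcal P$.

\begin{lemma}\label{chain}
Let $a>0$ and $0<b\leq\Phi(a)$. There is a sequence $\mathcal P$ of $a$-sparse patches with $\beta(\mathcal P)=b$. If $b\leq\Phi_3(a)$, the patches can be chosen normal.
\end{lemma}
\begin{proof}
Call a pair of integers $(k,n)$ \emph{admissible} if $k\geq2$ and $0\leq n\leq ka$. For the normal version, require $k\geq3$ here and read $\Phi_3$ for $\Phi$ below; the proof is otherwise the same. For a nonempty set $A$ of faces of a single patch put
\[
\varepsilon(A)=|A|-b\bigl(|N(A)|-1\bigr).
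\]
We begin with two observations.

First, let $A$ be a finite set of faces of the patches of a sequence, and let $A_i$ be its part in $P_i$. Link $i$ to $i+1$ if $N(A_i)$ meets $N(A_{i+1})$. The indices with $A_i\neq\emptyset$ split into maximal linked intervals, which we call \emph{runs}. A run $J$ contributes $1+\sum_{i\in J}(|N(A_i)|-1)$ faces to $N(A)$, and different runs contribute different faces. Thus
\begin{equation}\label{runs}
|A|-b|N(A)|=\sum_{J}\Bigl(\sum_{i\in J}\varepsilon(A_i)-b\Bigr).
\end{equation}
In particular $\beta\leq b$ if $\varepsilon\leq0$ in all the patches.

Second, let $(k,n)$ be admissible and let $A$ be a nonempty set of faces of $P_{k,n}$. We claim that there are admissible pairs $(k_i,n_i)$ with
\begin{equation}\label{sub}
\varepsilon(A)\leq\sum_i\bigl(\varphi_{k_i}(n_i)-b(k_i-1)\bigr),\qquad\sum_in_i\leq n .
\end{equation}
To see this, insert only this patch into $H$, at $(f_1,\pi_1)$, and apply Section~\ref{S3} to $A$. A face of $H$ without a parent lies in $U$, since passing repeatedly to unused children gives an infinite path avoiding $N(A)$. Every vertex of $H$ lies on such a face. So the vertices in the regions $D_i$ are inner vertices of the patch, and $\sum n_i\leq n$. Sparseness and Lemma~\ref{main}(a),(e) show that the pairs $(k_i,n_i)$ are admissible. Now \eqref{sub} is \eqref{key}.

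\smallskip
\emph{Case 1: $b\leq1$.} Put $d_j=2+\fl{(j+1)/b}-\fl{j/b}\geq3$. Let $P_r$ be obtained by gluing polygons with $d_1,\dots,d_r$ edges in a row, each to the next along an edge, and let all its vertices be terminals. This is a normal patch with no inner vertices. An interval $J$ of its faces has $2+\sum_{j\in J}(d_j-2)>1+|J|/b$ neighbors. If a set $A$ of faces consists of $c$ maximal intervals, then consecutive intervals have at most one common neighbor and other pairs have none. Hence $|N(A)|\geq c+|A|/b-(c-1)$, that is, $\varepsilon(A)\leq0$. For the set $A$ of all faces of $P_r$, the ratio $|A|/|N(A)|$ tends to $b$ as $r\to\infty$. So $\beta=b$.

\smallskip
\emph{Case 2: $1<b=\Phi(a)$.} Choose admissible pairs $(k^{(j)},n^{(j)})$ for which the ratios $\varphi_{k^{(j)}}(n^{(j)})/(k^{(j)}-1)$ exceed $1$ and tend to $b$. The corresponding patches exist by Lemma~\ref{patch}. Let $\mathcal P$ consist of successive blocks, the $j$th block being $j$ copies of $P_{k^{(j)},n^{(j)}}$. By \eqref{sub} we have $\varepsilon\leq0$ in all the patches. The $j\varphi_{k^{(j)}}(n^{(j)})$ faces of the $j$th block have $j(k^{(j)}-1)+1$ neighbors. So $\beta=b$.

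\smallskip
\emph{Case 3: $1<b\leq2$.} By \eqref{values}, $\Phi(t)=2t+1$ for $t\leq1/2$. Hence $a_0=(b-1)/2$ satisfies $\Phi(a_0)=b$ and $a_0\leq a$. Apply Case 2 with $a_0$ in place of $a$.

\smallskip
\emph{Case 4: $2<b<\Phi(a)$.} If $b<3$ and $a\geq1$, first replace $a$ by a number between $(b-1)/2$ and $1$. This preserves $b<\Phi(a)$, because $\Phi(a)\geq2a+1$. Among the admissible pairs with $\varphi_k(n)>b(k-1)$, choose one with $k$ minimal and then $n$ minimal. Then $n\geq1$, and
\[
h:=\varphi_k(n)-b(k-1)\in(0,2].
\]
If $k=2$ then $n\geq2$, so $a\geq1$, so $b\geq3$, and so in fact $n\geq3$. Thus both $P=P_{k,n}$ and $Q=P_{k,n-1}$ exist, and they are $a$-sparse.

Consider a term of \eqref{sub} for one of these two patches. If $k_i<k$, it is at most $0$ by the choice of $k$. If $k_i\geq k$, it is at most $h-2(n-n_i)$, since $\varphi_{j+1}-\varphi_j\leq2<b$ for all $j$. So a term is at most $h$, and it can be positive only if $n_i=n$. It follows that $\varepsilon\leq h$ in $P$ and $\varepsilon\leq0$ in $Q$.

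Call a set of faces of a patch \emph{crossing} if it is adjacent to the outer faces behind both the first and the last side. The set of all faces is crossing, and it has $\varepsilon=h$ in $P$ and $\varepsilon=h-2$ in $Q$. Let $-\ell$ be the maximum of $\varepsilon$ over the crossing sets of $Q$; then $0\leq\ell\leq2-h$. Put $\theta=\ell/(h+\ell)\in[0,1)$. Let $P_i=P$ and $w_i=h$ if $\fl{(i+1)\theta}>\fl{i\theta}$, and let $P_i=Q$ and $w_i=-\ell$ otherwise. Then
\[
w_i=(h+\ell)\bigl(\fl{(i+1)\theta}-\fl{i\theta}-\theta\bigr),
\]
so the sum of the $w_i$ over any interval has absolute value less than $2$.

At an interior index of a run, $A_i$ is crossing, so $\varepsilon(A_i)\leq w_i$. At an extreme index, $\varepsilon(A_i)\leq\max\{w_i,0\}$. Hence the sum of $\varepsilon(A_i)$ over a run is at most the sum of the $w_i$ over a possibly empty interval, which is less than $b$. By \eqref{runs}, $\beta\leq b$. Conversely, choose crossing sets $A_i$ with $\varepsilon(A_i)=w_i$ for $1\leq i\leq r$. Their union $A$ satisfies $|A|-b|N(A)|>-2-b$ and $|N(A)|>r$. Letting $r\to\infty$ gives $\beta=b$.
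\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
Let $a=x-1$ and $b=y-1$, so that $b\leq\Phi(a)$ and $a\leq\Phi(b)$. By Lemma~\ref{chain}, choose $a$-sparse patches $\mathcal P$ with $\beta(\mathcal P)=b$, and $b$-sparse patches $\mathcal P'$ with $\beta(\mathcal P')=a$. Under the hypothesis on $\Theta_3$, choose them normal. Let $G=G(\mathcal P,\mathcal P')$ with $L\geq1+\max\{1/a,1/b\}$.

The set $I$ of new vertices of $G$ consists of the inner vertices of the $P_i$ and the faces of the $P_i'$. The neighbors of the first kind lie in the pairwise disjoint patches $P_i$. The neighbors of the second kind are faces of the $P_i'$ or used vertices, so they lie in no $P_i$. Consequently the supremum of $|X|/|N(X)|$ over finite nonempty $X\subset I$ is exactly $a$. Every old vertex is still adjacent to its unused children. These are not terminals, since they have parents, so they lie outside $I\cup N(I)$. Lemma~\ref{private} now gives $\alpha(G)=a$. The same argument with vertices and faces exchanged gives $\alpha(G^*)=b$.
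\end{proof}

\section{Multiple ends and graphs that are not proper}\label{S5}
In the proofs of the estimates below we may assume that $a=\alpha(G)$ is finite, and we use the notation of Section~\ref{S3}. By Lemma~\ref{main}(a),(b),
\begin{equation}\label{p}
p_i\leq(2a+1)k_i-2\chi_i .
\end{equation}
Since $\chi_i\leq1$, this implies
\begin{align}
p_i&\leq(4a+2)(k_i-\chi_i)&&\text{if }k_i\geq2,\label{p2}\\
p_i&\leq(6a+3)(\tfrac23k_i-\chi_i)&&\text{if }k_i\geq3.\label{p3}
\end{align}
Indeed, the right-hand sides exceed that of \eqref{p} by $(2a+1)k_i-4a\chi_i$ and by $(2a+1)k_i-(6a+1)\chi_i$, respectively.

In the examples, to \emph{fill} a cycle will mean to take it as the cycle $C_0$ of a layered graph whose other layers are drawn inside it and shrink to a point. This point is removed from $\Omega$ and becomes an end.

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) By \eqref{p2} and Lemma~\ref{main}(c),(d),(e),
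\[
|A|\leq(4a+2)(|B|+e-2)\leq(2a+1)e|B|,
\]
where we used $|B|\geq2$ and $e\geq2$. Thus $1+\alpha(G^*)\leq2e(1+a)$.

For optimality, mark $2e$ points on a circle in $\Sph$ and replace the arcs between them by beads of two alternating kinds. A bead of the first kind is a copy of $P_{2,n}$, $n\geq2$, with its terminals at the two marked points. A bead of the second kind is a filled cycle through the two marked points. Let $g,g'$ be the two faces outside the beads. They share no edge, and each shares at most one edge with any face of a bead. So we obtain a proper planar graph with $e$ ends. Lemma~\ref{private}, applied to the inner vertices of the patches with $Z_v$ the set of children of $v$, gives $\alpha(G)\leq n/2$. The $e(2n-1)$ faces of the patches have only the neighbors $g,g'$. Hence
\[
\frac{\jmath(G)}{\jmath(G^*)}\geq\frac{1+e(2n-1)/2}{1+n/2}\longrightarrow2e\qquad(n\to\infty).
\]

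(b) Lemma~\ref{main}(c),(e) give $\sum(\frac23k_i-\chi_i)\leq|B|$. By \eqref{p3} we get $|A|\leq(6a+3)|B|$, so $1+\alpha(G^*)\leq6(1+a)$.

For optimality, take the trihexagonal tiling of the plane, in which every vertex lies on two hexagons, one upward triangle and one downward triangle. Replace each upward triangle by $P_{3,n}$, $n\geq3$, and fill each downward triangle. Every new face meets the boundary of its triangle in at most a vertex or an edge, so the resulting graph is normal. As before, $\alpha(G)\leq n/3$. If a large disk contains $t$ upward triangles, their $(2n+1)t$ faces have $t+o(t)$ neighbors, all of them hexagons. So $\alpha(G^*)\geq2n+1$, and $\jmath(G)/\jmath(G^*)\geq(2n+2)/(1+n/3)$, which tends to $6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The conditions in (a) and (b) are necessary, since $\mu_k(G^*)\leq k\alpha(G^*)$. We prove that they are sufficient.

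(a) Let $G$ have $e$ ends. If $k_i=1$, the faces in $D_i$ have a single neighbor, which lies in $B$. Grouping these regions according to that neighbor, we see that they contain at most $\mu_1(G^*)|B|$ faces in all. To the other regions we apply \eqref{p2}. As $k_i-\chi_i\geq0$ for every $i$, Lemma~\ref{main}(c),(d) give
\[
|A|\leq\mu_1(G^*)|B|+(4a+2)(|B|+e-2)\leq\bigl(\mu_1(G^*)+(4a+2)e\bigr)|B| .
\]

(b) Suppose first that $A$ is connected, so that $r=1$. Lemma~\ref{main}(c),(e) give $k_1\leq2(|B|-2+\chi_1)$. Then \eqref{p} yields
\begin{equation}\label{conn}
|A|\leq(4a+2)(|B|-2)+4a\chi_1\leq(4a+2)|N(A)| .
\end{equation}

Now let $A$ be arbitrary. Each component $A'$ of $A$ has $N(A')\subset B$ and $|N(A')|\geq2$. The two-element sets that occur as $N(A')$ are the edges of a simple planar graph on $B$, so there are at most $3|B|$ of them. The components with two neighbors therefore contain at most $3\mu_2(G^*)|B|$ faces in all.

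Let $A_1,\dots,A_t$ be the remaining components. Contracting each of them to a point gives a simple bipartite planar graph between these $t$ points and $B$. Hence $\sum|N(A_j)|\leq2(t+|B|)$, and
\[
\sum_j|N(A_j)|\leq3\sum_j\bigl(|N(A_j)|-2\bigr)\leq6|B| .
\]
With \eqref{conn} this gives $\alpha(G^*)\leq24a+12+3\mu_2(G^*)$.

(c) Let $W_i$ be the wheel with $i+3$ rim vertices, three consecutive ones being terminals. This is a normal patch. Insert $W_i$ at the site $(f_i,\pi_i)$ of the graph $H$ of Section~\ref{S4}, with $L=3$, for all $i\geq1$. This gives a normal graph $G_0$ with one end. Each nonterminal rim vertex of $W_i$ lies on $f_i$. At each such vertex attach a filled cycle, drawn inside $f_i$ and meeting the rest of the graph only at that vertex. Call the result $G$.

The dual $G^*$ is obtained from $G_0^*$ by attaching duals of layered graphs at the single vertices $f_i$, so it is simple. A finite nonempty set of its vertices meets one of these normal graphs, and it has at least three neighbors there by Lemma~\ref{main}(e). Thus $\mu_2(G^*)=0$. The $i+3$ faces of $W_i$ have three neighbors, so $\jmath(G^*)=0$. On the other hand, every vertex of $G$ other than a hub is adjacent to three children of its own that lie outside the wheels. Lemma~\ref{private}, with $I$ the set of hubs, gives $\alpha(G)\leq1$.
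\end{proof}

\section{Further remarks}
Equality in Theorem~\ref{T1}(a) also occurs in familiar graphs. Let $G$ be the $d$-regular triangulation of the plane, $d\geq8$. Haslegrave and Panagiotis \cite{HP} proved that $1/\alpha(G)=\frac12\bigl(d-6+\sqrt{(d-2)(d-6)}\bigr)$. Hence $\alpha(G)<1/2$ and $2\alpha(G)+1=\sqrt{(d-2)/(d-6)}$. By \cite{HJL}, the infimum in $G^*$ of the number of edges leaving a finite set divided by its size is $\sqrt{(d-6)/(d-2)}$. So $\alpha(G^*)\geq2\alpha(G)+1$, and Corollary~\ref{Cor} shows that $\jmath(G^*)=\jmath(G)/2$.

For graphs with more than one end, Theorem~\ref{T2} gives the optimal constants, but we have not determined the whole set of pairs $(\jmath(G),\jmath(G^*))$. We have also not considered faces of infinite degree.

\begin{thebibliography}{9}
\bibitem{BMT}
V. Bouchitt\'e, F. Mazoit, and I. Todinca, \emph{Chordal embeddings of planar graphs}, Discrete Math. 273 (2003), 85--102.

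\bibitem{HJL}
O. H\"aggstr\"om, J. Jonasson, and R. Lyons, \emph{Explicit isoperimetric constants and phase transitions in the random-cluster model}, Ann. Probab. 30 (2002), 443--473.

\bibitem{HP}
J. Haslegrave and C. Panagiotis, \emph{Site percolation and isoperimetric inequalities for plane graphs}, arXiv:1905.09723.

\bibitem{Maz}
F. Mazoit, \emph{Tree-width of hypergraphs and surface duality}, arXiv:1006.3167.

\bibitem{Oh}
B.-G. Oh, \emph{Duality properties of strong isoperimetric inequalities on a planar graph and combinatorial curvatures}, Discrete Comput. Geom. 51 (2014); arXiv:1307.8033.

\bibitem{Oh2}
B.-G. Oh, \emph{Sharp isoperimetric inequalities for infinite plane graphs with bounded vertex and face degrees}, arXiv:2009.04394.

\bibitem{OS}
B.-G. Oh and J. Seo, \emph{Strong isoperimetric inequalities and combinatorial curvatures on multiply connected planar graphs}, Discrete Comput. Geom. 56 (2016), doi:10.1007/s00454-016-9805-3.

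\bibitem{ST}
P. D. Seymour and R. Thomas, \emph{Call routing and the ratcatcher}, Combinatorica 14 (1994), 217--241.
\end{thebibliography}
\end{document}
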